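\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathcal E}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Cs}{\mathcal C^s}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[Sharp Calder\'on-Zygmund criteria on fractals]{Sharp Criteria for Calder\'on-Zygmund Operators and Spectral Multipliers on Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ionescu--Rogers criterion for Calder\'on-Zygmund kernels on post-critically finite fractals to a necessary and sufficient condition. On the Sierpinski gasket with $N\ge3$ vertices we use it to find the exact smoothness that makes every spectral multiplier a Calder\'on-Zygmund operator. This is less than one derivative. Less than half a derivative gives $L^p$ bounds, and the optimal order for these is asymptotic to $\log\frac{3+\sqrt{17}}2/\log N$. We also prove the conjecture that the purely imaginary Riesz potentials are singular on the diagonal.
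\end{abstract}

\maketitle

\section{Introduction}

Functions of the Laplacian on fractals have been studied through heat kernel bounds \cite{DOS,Si} and through pointwise estimates of their kernels \cite{IR,IRS}. Let $R$ be the resistance metric and $d$ the corresponding dimension. The main theorem of Ionescu and Rogers \cite{IR} says that a kernel with $|K|\lesssim R^{-d}$ and $|\Delta_2K|\lesssim R^{-2d-1}$ is a standard Calder\'on-Zygmund kernel. In this paper we find the optimal form of this criterion and, on the Sierpinski gaskets, of its consequences for multipliers.

\begin{thm}\label{A}
Let $X$ be a connected post-critically finite self-similar set with a regular harmonic structure, or a blow-up of one. A kernel $K$ on $X$ is standard if and only if $K=\sum_{n\ge0}K_n$ off the diagonal, where each $K_n(x,\cdot)$ has a continuous Laplacian on $X\setminus\{x\}$ and
\begin{equation}\label{crit}
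|K_n|\le a_nR^{-d},\qquad |\Delta_2K_n|\le b_nR^{-2d-1},\qquad \sum_n a_n\log\Bigl(2+\frac{b_n}{a_n}\Bigr)<\infty
\end{equation}
for some positive numbers $a_n,b_n$.
\end{thm}

The theorem of \cite{IR} is the case of a single term. To state our main results, let $\Cs$, $0<s\le1$, be the Mikhlin class of functions on $(0,\infty)$ with
\[
\|m\|_s=\sup|m|+\sup_{\lambda\ne\lambda'}\frac{|m(\lambda)-m(\lambda')|}{|\log(\lambda/\lambda')|^s}<\infty .
\]
We always set $m(0)=0$. For $N\ge3$ let $\Lambda(s)$ be the spectral radius on $C[0,N+2]$ of the operator
\[
P_sf(\zeta)=\sum_{z(N+2-z)=\zeta}\frac{|N-z|}{|N+2-2z|^{1+s}}\,f(z).
\]
We will see that the equation $\Lambda(s)=1/N$ has a unique root $s_N$, and that
\begin{equation}\label{sN}
\frac{2\log N}{\log((N+2)^2-8)}\le s_N\le\frac{\log N}{\log(N+1-2/N)}<1 .
\end{equation}
For the usual gasket this gives $0.77<s_3<0.92$.

\begin{thm}\label{B}
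Let $X$ be the Sierpinski gasket with $N\ge3$ vertices or a blow-up of it, and let $0<s\le1$. Then $m(-\Delta)$ is a Calder\'on-Zygmund operator for every $m\in\Cs$ if and only if $s>s_N$. In that case the kernels have modulus of continuity $t^{\theta}$, where $0<\theta<1$ is given by $N\Lambda(s)=(\frac N{N+2})^{\theta}$, and $t^\theta$ cannot be replaced by $o(t^\theta)$.
\end{thm}

\begin{thm}\label{C}
For the same $X$, let $\sigma_N$ be the infimum of those $s$ for which $m(-\Delta)$ is bounded on $L^p$ for all $m\in\Cs$ and all $1<p<\infty$. Then
\[
\frac{\log\frac{3N-2}{N+2}}{\log(N+2)}\le\sigma_N\le\frac{s_N}2<\frac12,
\qquad\text{and}\qquad
\sigma_N=\frac{\log\frac{3+\sqrt{17}}2+O(1/N)}{\log N}
\]
as $N\to\infty$. The same statements hold with weak type $(1,1)$ in place of $L^p$ boundedness.
\end{thm}

Our last result settles a conjecture made in \cite[Section 4]{IR}.

\begin{thm}\label{D}
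Let $X$ be as in Theorem \ref{A} and $\alpha\in\mathbb R\setminus\{0\}$. The kernel $K$ of $(-\Delta)^{i\alpha}$ or of $(I-\Delta)^{i\alpha}$ satisfies
\[
\limsup_{y\to x}R(x,y)^d|K(x,y)|>0\qquad\text{for every }x\in X .
\]
These operators are unbounded on $L^1$ and on $L^\infty$.
\end{thm}

Theorem \ref{A} is proved in Section \ref{s:cz}. In Section \ref{s:proj} we compute spectral projections on the gaskets, and in Sections \ref{s:mult} and \ref{s:Lp} we prove Theorems \ref{B} and \ref{C}. Section \ref{s:imag} contains a quantitative version of Theorem \ref{D}.

Ionescu, Rogers and Strichartz \cite{IRS} verified the criterion of \cite{IR} for multipliers satisfying Mikhlin's condition to all orders. That criterion yields Lipschitz kernels, so by Theorem \ref{B} it does not cover the classes $\Cs$. For $L^p$ bounds the best earlier result that we know is that of Duong, Ouhabaz and Sikora \cite{DOS} (see also \cite{Si}). It requires $s>\frac12\log_2N$, half the Euclidean Hausdorff dimension, which tends to infinity while $\sigma_N$ tends to zero. Both of our thresholds lie below their values $1$ and $\frac12$ on the real line. By contrast, for sub-Laplacians the $L^p$ threshold is at least half the topological dimension \cite{MMN}. We do not determine $\sigma_N$ exactly for fixed $N$, nor the thresholds on other nested fractals.

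Strichartz \cite{Str05} observed that spectral gaps improve the convergence of Fourier series on the gasket, and we exploit the gaps at all scales. We use spectral decimation \cite{FS,Sh} and formulas for normal derivatives and resolvents of the kind found in \cite{DRS,IPRRS}. Transfer operators like $P_0$ arise in the study of spectral measures on gasket lattices \cite{Te,Q}. The main new ingredient is Lemma \ref{key}, which shows that junction points are the worst case in the kernel estimates.

\section{Background}

\subsection*{Energy, Laplacian and resistance metric}
We follow \cite{Ki}. Let $\Sg=\bigcup_iF_i\Sg$ be a connected post-critically finite (p.c.f.) self-similar set with boundary $V_0$ and energy $\E(u)=\sum r_i^{-1}\E(u\circ F_i)$, where $0<r_i<1$. Define $d$ by $\sum r_i^d=1$, and let $\mu$ be the self-similar probability measure with weights $r_i^d$. The space $X$ is $\Sg$ or a blow-up $\bigcup_nF_{i_1}^{-1}\cdots F_{i_n}^{-1}\Sg$, to which $\E$ and $\mu$ extend by scaling \cite{Str98}. A cell $C$ is a copy of $\Sg$ with resistance scale $r_C$. It has measure $r_C^d$ and diameter $\lesssim r_C$ in the resistance metric $R$. Two cells that are not nested meet only at common boundary points. For radii $0<\rho\le1+\diam X$, the maximal cells with $r_C\le\rho$ form a cover $\mathcal P_\rho$ of $X$ with $r_C\sim\rho$, and $\mu(B(x,\rho))\sim\rho^d$ \cite[Section 4.2]{Ki}.

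The Laplacian $\Delta$ is the Neumann Laplacian. On an open set, $\Delta u=f$ means that $\E(u,v)=-\int fv\,d\mu$ for all $v$ of finite energy with compact support in that set. We write $\partial u(p)$ for the outward normal derivative at a boundary point of a given cell. The Gauss--Green formula reads
\[
\E_C(u,v)=-\int_Cv\Delta u\,d\mu+\sum_{p\in\partial C}v(p)\,\partial u(p).
\]
We have $|v(y)-v(\bar y)|^2\le R(y,\bar y)\E(v)$. A multiple $g$ of the extremal function for this inequality satisfies
\begin{equation}\label{dipole}
0\le g\le R(y,\bar y),\qquad \E(v,g)=v(y)-v(\bar y)\quad\text{for all $v$ of finite energy}.
\end{equation}

\subsection*{The Sierpinski gaskets}
The gasket with $N$ vertices is generated by $F_ix=(x+q_i)/2$, where $q_1,\dots,q_N$ are the vertices of a regular simplex. The graph on $V_0$ has unit conductances. We put
\[
M=N+2,\qquad r=r_i=N/M,\qquad\text{so that}\quad r^{-d}=N,\quad r^{-d-1}=M .
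\]
A $j$-cell is a cell with $r_C=r^j$. Here $j\ge0$ if $X$ is compact, and $j\in\mathbb Z$ otherwise. Let $V_j$ be the set of boundary points of $j$-cells. Each $p\in V_j$ lies in $2\omega_p\in\{1,2\}$ of these cells, and is a junction point if it lies in two. The graph Laplacian $H_ju(p)=\omega_p^{-1}\sum_{q\sim p}(u(p)-u(q))$ is self-adjoint on $\ell^2(V_j,\omega)$.

\subsection*{Notation for estimates}
Constants in $\lesssim$ and $\sim$ may depend on $X$, $s$, $p$ and $\alpha$, but not on points, scales or words. The constants in $O(1/N)$ are absolute. The operator $\Delta_2$ acts in the second variable.

\subsection*{The heat kernel}
The heat kernel is needed only in Section \ref{s:imag}. It is continuous and has integral $1$. With $\beta=d/(d+1)$ there are $c,\gamma>0$ such that, for $0<t\le1$,
\begin{equation}\label{heat}
\begin{aligned}
h_t(x,y)&\lesssim t^{-\beta}\exp\bigl(-c(R(x,y)^{d+1}/t)^\gamma\bigr),\\
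h_t(x,y)&\gtrsim t^{-\beta}\qquad\text{if }R(x,y)^{d+1}\le ct .
\end{aligned}
\end{equation}
See \cite{HK} and \cite[Theorem 15.10]{Ki12}. It follows that $h_t\lesssim1$ for $t\ge1$.

\section{Calder\'on-Zygmund operators on p.c.f. fractals}\label{s:cz}

\begin{defn}[cf.\ {\cite[Section I.6.5]{St}}]
A kernel $K$ is \emph{standard} if $|K|\lesssim R^{-d}$ and, for some $c>1$ and some nondecreasing $\eta$ with $\int_0^1\eta(t)\,dt/t<\infty$,
\begin{equation}\label{reg}
|K(x,y)-K(x,\bar y)|\lesssim\eta\Bigl(\frac{R(y,\bar y)}{R(x,y)}\Bigr)R(x,y)^{-d}\quad\text{when }R(x,y)\ge cR(y,\bar y).
\end{equation}
A bounded operator $T$ on $L^2(\mu)$ is a \emph{Calder\'on-Zygmund operator} if there is a standard kernel such that $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for compactly supported $f\in L^2$ and almost every $x$ outside the support of $f$.
\end{defn}

We will show that \eqref{crit} gives \eqref{reg} with
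\begin{equation}\label{eta}
\eta(t)=\sum_na_n\min(1,t/\delta_n),\qquad\delta_n=(1+b_n/a_n)^{-1/(d+1)}.
\end{equation}
The first lemma is a version for balls of the estimate on cells in \cite[Section 3]{IR}.

\begin{lem}\label{lip}
There is $B\ge1$ with the following property. If $f$ has a continuous Laplacian on $B(y,B\rho)$, with $|f|\le a$ and $|\Delta f|\le b$ there, then
\[
|f(y)-f(\bar y)|\lesssim R(y,\bar y)\,(a\rho^{-1}+b\rho^d)\qquad\text{for }\bar y\in B(y,\rho).
\]
\end{lem}

\begin{proof}
The union $W$ of the cells of $\mathcal P_\rho$ that meet $B(y,\rho)$ lies in $B(y,B\rho)$ for a suitable $B$. Let $\tilde f=f$ on $W$. On each other cell of $\mathcal P_\rho$ let $\tilde f$ be harmonic, with boundary values $f$ at points of $W$ and $0$ elsewhere. By the volume estimate, $\tilde f$ is nonzero on a bounded number of cells. On each of them, the Gauss--Green formula with harmonic $v$ gives $|\partial\tilde f(p)|\lesssim a\rho^{-1}+b\rho^d$. Now write $f(y)-f(\bar y)=\E(\tilde f,g)$ using \eqref{dipole}, and apply the Gauss--Green formula in each cell.
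\end{proof}

\begin{lem}\label{bump}
On every cell $C$ there are functions $\chi_p$, $p\in\partial C$, with continuous Laplacians, such that $\sum_p\chi_p=1$, $|\chi_p|\lesssim1$, $|\Delta\chi_p|\lesssim r_C^{-d-1}$, and
\[
\chi_p(q)=\delta_{pq},\qquad\partial\chi_p(q)=\Delta\chi_p(q)=0\qquad(q\in\partial C).
\]
\end{lem}

\begin{proof}
By scaling we may take $C=\Sg$. Let $u_p$ be harmonic with $u_p(q)=\delta_{pq}$. These functions are linearly independent. So there are continuous $f_p$, vanishing on $V_0$, with $\int f_pu_q\,d\mu=\partial u_p(q)$. If we choose $f_p$ to depend linearly on these data, then $\sum f_p=0$. Solve $-\Delta\chi_p=f_p$ with the boundary values of $u_p$. The Gauss--Green formula gives $\partial\chi_p(q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume \eqref{crit}. The size estimate is clear. Let $R=R(x,y)\ge2R(y,\bar y)$ and $\rho=\delta_nR/(2B)$. Apply Lemma \ref{lip} to $K_n(x,\cdot)$ if $R(y,\bar y)<\rho$, and the bound on $|K_n|$ otherwise. In both cases
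\[
|K_n(x,y)-K_n(x,\bar y)|\lesssim a_n\min\Bigl(1,\frac{R(y,\bar y)}{\delta_nR}\Bigr)R^{-d}.
\]
This proves \eqref{reg} with the modulus \eqref{eta}, and
\[
\int_0^1\eta(t)\,\frac{dt}t=\sum_n a_n\bigl(1+\log(1/\delta_n)\bigr)<\infty.
\]

Conversely, let $K$ be standard. We may assume $\eta\le1$. Fix $x$ and $0<\delta\le1$. Consider the maximal cells satisfying $r_C\le c'\delta R(x,C)$, where $c'$ is so small that this forces $\diam C\le\delta R(x,C)/c$. They form a locally finite cover of $X\setminus\{x\}$, and maximality gives $r_C\sim\delta R(x,y)$ for $y\in C$. On each such cell set
\[
K^\delta(x,y)=\sum_{p\in\partial C}K(x,p)\chi_p(y).
\]
By Lemma \ref{bump} the pieces join to a function with continuous Laplacian. Since $\sum\chi_p=1$, the estimate \eqref{reg} yields
\[
|K-K^\delta|\lesssim\eta(\delta)R^{-d},\qquad|\Delta_2K^\delta|\lesssim\eta(\delta)\delta^{-d-1}R^{-2d-1}.
\]
Let $l_n\ge0$ be the least integer with $\eta(2^{-l_n})\le2^{-n}$. Put $K_0=K^1$ and $K_n=K^{2^{-l_n}}-K^{2^{-l_{n-1}}}$. The bounds in \eqref{crit} hold with $a_n=C2^{-n}$ and $b_n=2^{(d+1)l_n}a_n$. The series converges because
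\[
\sum_n2^{-n}l_n=\sum_{l\ge0}\ \sum_{n:\,2^{-n}<\eta(2^{-l})}2^{-n}\le2\sum_{l\ge0}\eta(2^{-l})<\infty.\qedhere
\]
\end{proof}

\section{Spectral projections on the gaskets}\label{s:proj}

In Sections \ref{s:proj}--\ref{s:Lp}, $X$ is a gasket or a blow-up of one. We begin by deriving spectral decimation \cite{FS,Sh} in the form that we need. Let
\[
\Phi(z)=z(M-z),\qquad\phi(z)=\frac{(2-z)(M-z)}{2N-z},\qquad\epsilon(z)=\frac1{N-z},
\]
and note that $2N-\Phi(z)=(2-z)(N-z)$. The inverse branches of $\Phi$ are $g_\pm=(M\pm D)/2$, where $D(\zeta)=\sqrt{M^2-4\zeta}$. On $[0,M]$ we have $|g_\pm'|=1/D\le1/\sqrt5$. Also $g_-[0,M]\subset[0,2)$, and $J:=g_+[0,M]\subset(N,M]$.

If a function $u$ takes the values $u_1,\dots,u_N$ on the boundary of a cell, put
\[
\nabla_i^zu=(N-z/2)u_i-\sum_lu_l .
\]
The sum of these quantities at $p$, over the $j$-cells containing $p$, is $\omega_p(H_j-z)u(p)$. For $\epsilon\in\mathbb C$ define matrices $A_i(\epsilon)$, $1\le i\le N$, by
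\[
(A_i(\epsilon)\xi)_i=\xi_i,\qquad(A_i(\epsilon)\xi)_l=\epsilon(\xi_l-\xi_i)\quad(l\ne i).
\]

Suppose that $(H_1-z)u=0$ at the midpoints $F_iq_l$, $i\ne l$, of $\Sg$. With $t_i$ the sum of $u$ over $F_iV_0$, this means $(2N-z)u(F_iq_l)=t_i+t_l$. Summing over $l$, and then over $i$, gives
\begin{equation}\label{sums}
(M-z)t_i=(2N-z)u_i+\sum_lt_l,\qquad(2-z)\sum_lt_l=(2N-z)\sum_lu_l .
\end{equation}
For $z\notin\{2,M,2N\}$ the midpoint values therefore exist and are unique, and
\begin{equation}\label{step}
\begin{gathered}
\nabla^z_l(u\circ F_i)=\frac{t_l-t_i}2=\frac{2N-z}{2(M-z)}(u_l-u_i)\quad(l\ne i),\\
\nabla^z(u\circ F_i)=\phi(z)^{-1}A_i(\epsilon(z))\,\nabla^{\Phi(z)}u .
\end{gathered}
\end{equation}

Let $\Sigma$ be the closure of $\bigcup_{i\ge0}\Phi^{-i}\{N,M\}$. Then $0\in\Sigma\subset g_-[0,M]\cup\{N\}\cup J$ and $\Phi(\Sigma\setminus\{N\})\subset\Sigma$.

\begin{lem}\label{spec}
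We have $\spec H_j\subset\Sigma\cup\{2N\}$. If $X$ is compact, each eigenvalue of $H_j$ other than $0$ and $2N$ is mapped into $\{N,M\}$ by some $\Phi^i$ with $i<j$.
\end{lem}

\begin{proof}
Let $X$ be compact. Since $\spec H_0=\{0,2N\}$, induction using \eqref{step} reduces the claim to showing that $2\notin\spec H_j$. Suppose $H_ju=2u$. By \eqref{sums}, in each $(j-1)$-cell $C$ we have $\sum u_l=0$, and the value of $\nabla^2u$ at the $i$th corner, taken in the subcell there, is $N^{-1}((N-1)(N-2)u_i-t_C)$. Here $t_C=\sum t_l$. Multiply the eigenvalue equation at $p\in V_{j-1}$ by $\overline{u(p)}$ and sum over $p$. This gives $u=0$ on $V_{j-1}$. Hence $\sum_{C\ni p}t_C=0$ for all $p\in V_{j-1}$. Starting from a corner of $X$ we get $t_C=0$ for all $C$, and so $u=0$.

On a blow-up, $H_j$ is a strong limit of the graph Laplacians of larger and larger cells. Its spectrum thus lies in the closure of the union of theirs.
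\end{proof}

For small $\lambda$, symmetry shows that solutions of $-\Delta u=\lambda u$ on $\Sg\setminus V_0$ satisfy
\begin{equation}\label{dtn}
\partial u(q_i)=\tau(\lambda)\nabla_i^{Z(\lambda)}u ,
\end{equation}
where $\tau$ and $Z$ are holomorphic, $\tau(0)=1$ and $Z(0)=0$. The Gauss--Green formula gives $Z'(0)=2/N$. Each $u\circ F_i$ solves the equation with parameter $\lambda/M$, and the matching conditions at the midpoints are the equations above with $z=Z(\lambda/M)$. By \eqref{step},
\begin{equation}\label{fe}
Z(\lambda)=\Phi(z),\qquad\tau(\lambda)=\frac{\tau(\lambda/M)}{r\phi(z)},\qquad z=Z(\lambda/M).
\end{equation}
Thus $Z$ is entire. Call $\lambda$ \emph{regular} if $Z(M^{-l}\lambda)\notin\{2,M,2N\}$ for all $l\ge1$. By induction, a regular $\lambda$ is not a Dirichlet eigenvalue, and \eqref{dtn} holds with $\tau(\lambda)\ne0$. Moreover, if $\xi$ is the vector of normal derivatives of $u$ on $\Sg$, then the vector on $F_i\Sg$ is $A_i(\epsilon(z))\xi$.

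Let $\lambda$ be regular. For $p\in V_j$ let $e_p$ solve $-\Delta e_p=M^j\lambda e_p$ inside each $j$-cell, with $e_p(q)=\delta_{pq}$ on $V_j$. Let $G$ be the Dirichlet resolvent of the union of the $j$-cells at $M^j\lambda$. Given $f\in L^2$, the function $Gf+\sum c_pe_p$ satisfies the matching conditions exactly when $r^{-j}\tau\,\omega_p(H_j-Z)c(p)=\int e_pf\,d\mu$. So if $Z(\lambda)\notin\spec H_j$, then $M^j\lambda\notin\spec(-\Delta)$, and the resolvent has kernel
\begin{equation}\label{res}
G(x,y)+\frac{r^j}{\tau(\lambda)}\sum_{p,q\in V_j}e_p(x)\,(H_j-Z(\lambda))^{-1}(p,q)\,e_q(y).
\end{equation}

We next parametrize the inverse branches of $Z$. The letter $S$ will denote one of the two sets $\{N\}$ and $J$. Let $U$, $U'$ and $U_S$ be the closed complex $\delta$-neighborhoods of $[0,M]$, $[N,M]$ and $S$. Fix $\delta\le1/N$ so small that $|g_\pm'|\le\frac12$ on $U$ and $U_S\cap(\Sigma\cup\{2N\})\subset S$. Then $g_\pm U\subset U$ and $g_+U\subset U'$. The Koenigs function $\psi=\frac N2\lim M^ng_-^n$ is univalent near $U$, and satisfies $Z\circ\psi=\mathrm{id}$ and $\psi\circ g_-=\psi/M$.

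For a word $I=\iota_1\cdots\iota_n$ in the letters $\pm$ and for $\zeta\in U$, put
\[
\zeta_0=\zeta,\qquad\zeta_l=g_{\iota_l}(\zeta_{l-1}),\qquad g_I(\zeta)=\zeta_n,\qquad\lambda_I(\zeta)=M^n\psi(\zeta_n).
\]
Then $Z(M^{-l}\lambda_I(\zeta))=\zeta_l$ for $0\le l\le n$. We call $I$ \emph{admissible} if $n=0$ or $\iota_n=+$. For $\zeta\in U'$ the value $\lambda_I(\zeta)$ is regular, because forward images of $\{2,M,2N\}$ lie in $\{2N\}\cup(-\infty,0]$. Let
\[
\kappa(z)=\frac{N-z}{M-2z},
\]
which is positive on $\Phi^{-1}[0,M]$. Let $\kappa_I$ and $\ell_I$ be the values of $\prod_{l=1}^n|\kappa(\zeta_l)|$ and $|g_I'(\zeta)|$ at $\zeta=0$. Since the $g_\pm$ are contractions, these two quantities are comparable to $\kappa_I$ and $\ell_I$ throughout $U$.

By \eqref{fe}, the function $Z(2N-Z)\tau$ is multiplied by $(N-z)/r$ on passing from $\lambda/M$ to $\lambda$. If $I$ is admissible and $\zeta\in U'$, then $\zeta_n\in U'$ as well, so $|\tau(\lambda_I(\zeta))|\sim r^{-n}\prod_{l=1}^n|N-\zeta_l|$. Also $|\lambda_I'(\zeta)|\sim M^n\prod_{l=1}^n|M-2\zeta_l|^{-1}$. Hence
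\begin{equation}\label{weight}
r^{2n}\,|\lambda_I'(\zeta)\,\tau(\lambda_I(\zeta))|\sim N^n\kappa_I .
\end{equation}
For $w\in\{1,\dots,N\}^n$ let
\[
A_{w,I}(\zeta)=A_{w_n}(\epsilon(\zeta_n))\cdots A_{w_1}(\epsilon(\zeta_1)).
\]
Given $j$, $n$ and $x$, choose a $(j+n)$-cell containing $x$, and let $w(x)$ be its address within its $j$-cell.

\begin{prop}\label{proj}
Let $I$ be admissible of length $n$. The spectral projection $\Pi_{j,I,S}$ of $-\Delta$ for the set $M^j\lambda_I(S)$ has a continuous kernel, and
\begin{multline}\label{projest}
|\Pi_{j,I,S}(x,y)|+M^{-j-n}|\Delta_2\Pi_{j,I,S}(x,y)|\\
\lesssim N^{j+n}\kappa_I\,e^{-cr^{-j}R(x,y)}\int_{\partial U_S}\|A_{w(x),I}(\zeta)\|\,\|A_{w(y),I}(\zeta)\|\,|d\zeta| .
\end{multline}
\end{prop}

\begin{proof}
By Lemma \ref{spec} and \eqref{res}, all the spectrum in $M^j\lambda_I(U_S)$ lies in $M^j\lambda_I(S)$. Integrate \eqref{res} around the boundary of the former set. The term $G$ is holomorphic there, so
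\begin{equation}\label{contour}
\Pi_{j,I,S}(x,y)=-\frac{N^j}{2\pi i}\int_{\partial U_S}\frac{\lambda_I'(\zeta)}{\tau(\lambda_I(\zeta))}\sum_{p,q}e_p(x)(H_j-\zeta)^{-1}(p,q)e_q(y)\,d\zeta .
\end{equation}
Applying $-\Delta_2$ inserts the factor $M^j\lambda_I(\zeta)$, whose modulus is $\sim M^{j+n}$.

On $\partial U_S$ the finite range operator $(H_j-\zeta)(H_j-\bar\zeta)$ is bounded above and below by positive constants. A Neumann series for its inverse shows that $(H_j-\zeta)^{-1}(p,q)$ decays exponentially in the graph distance from $p$ to $q$. That distance is $\gtrsim r^{-j}R(p,q)$.

It remains to bound $e_p(x)$. Rescale the $j$-cell containing $x$ to $\Sg$, so that $e_p$ becomes a function $u$ whose normal derivatives $\xi$ satisfy $|\xi|\lesssim|\tau(\lambda_I(\zeta))|$. With $w=w(x)$, the function $u\circ F_w$ has normal derivatives $r^nA_{w,I}(\zeta)\xi$ and solves the equation with parameter $\psi(\zeta_n)$. This parameter lies in the compact set $\psi(U')$ of regular values. The matrix $\nabla^z$ has eigenvalues $N-z/2$ and $-z/2$, so it is invertible on $U'$. By \eqref{dtn},
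\[
|e_p(x)|\lesssim r^n|\tau(\lambda_I(\zeta))|\,\|A_{w(x),I}(\zeta)\|.
\]
The same holds for $e_q(y)$, and \eqref{weight} completes the proof.
\end{proof}

\section{Multipliers as Calder\'on-Zygmund operators}\label{s:mult}

Write $z_\pm=g_\pm(\zeta)$ and $Pf(\zeta)=\sum_\pm\kappa(z_\pm)f(z_\pm)$, so that $P_s=D^{-s}P$. Let $v(z)=1/(2N-z)$. The partial fraction expansion $\sum_\pm\frac1{\Phi'(z_\pm)(\omega-z_\pm)}=\frac1{\Phi(\omega)-\zeta}$ gives, for numbers $x$ and $t$,
\begin{equation}\label{pf}
P\Bigl[\frac{(x+\epsilon(z)t)^2}{\omega-z}\Bigr](\zeta)=\frac{(\omega-N)x^2-2xt+(\omega-2)v(\zeta)t^2}{\zeta-\Phi(\omega)} .
\end{equation}
Taking $t=0$ and expanding at $\omega=\infty$ shows that $P1=1$ and $P[z]=2$. We also need the inequality
\begin{equation}\label{tilt}
\frac{D(z_-)}{D(z_+)}\le\frac{3N-z_-}{3N-z_+}\qquad(0\le\zeta\le M).
\end{equation}
Indeed, with $D=D(\zeta)$ we have $D(z_\pm)^2=NM\mp2D$ and $2(3N-z_\pm)=5N-2\mp D$. After squaring, \eqref{tilt} becomes $D^2\le(5N-2)(N-1)(N-2)$. This holds because $D\le N+2$ and $N\ge3$.

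\begin{lem}\label{Lam}
The function $\Lambda$ is continuous and strictly decreasing, and $\Lambda(0)=1$. For $0<s\le1$ we have $\sum_{|I|=n}\kappa_I\ell_I^s\sim\Lambda(s)^n$, also when the sum is restricted to admissible words, and
\[
(M^2-8)^{-s/2}\le\Lambda(s)\le\Bigl(\frac N{(N-1)M}\Bigr)^s .
\]
In particular \eqref{sN} holds, and $\Lambda(s)>1/M$.
\end{lem}

\begin{proof}
The first assertions follow from $\sqrt5\le D\le M$. The sum equals $P_s^n1(0)$. All values of $P_s^n1$ are comparable, and $\Lambda(s)^n$ lies between the least and the greatest of them. Changing the last letter of $I$ changes $\kappa_I\ell_I^s$ by a bounded factor.

For the Markov chain $(\zeta_l)$ with transition operator $P$ we have $P_s^n1=\EE\prod_{l<n}(M^2-4\zeta_l)^{-s/2}$, and $\EE\zeta_l=2$ for $l\ge1$. Jensen's inequality gives the lower bound, and also $\Lambda(s)\le\Lambda(1)^s$. For $h(z)=1/(3N-z)$, formula \eqref{pf} gives
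\[
\frac{P_1h(\zeta)}{h(\zeta)}=\frac{2N}{\zeta+6N(N-1)}\cdot\frac{3N-\zeta}{D(\zeta)}\le\frac1{3(N-1)}\cdot\frac{3N}M .
\]
Here we used that the convex function $M^2(3N-\zeta)^2-9N^2D(\zeta)^2$ vanishes at $0$ and is nonpositive at $M$, by the case $z_-=0$, $z_+=M$ of \eqref{tilt}.
\end{proof}

Individual products $A_{w,I}$ may be large. The next lemma says that they are bounded in mean square over $I$, uniformly in $w$.

\begin{lem}\label{key}
For $0<s\le1$, $\zeta\in U$ and $w\in\{1,\dots,N\}^n$,
\[
\sum_{|I|=n}\kappa_I\ell_I^s\,\|A_{w,I}(\zeta)\|^2\lesssim\Lambda(s)^n .
\]
\end{lem}

\begin{proof}
Choose $I$ at random with probability proportional to $\kappa_I\ell_I^s$, and let $z_0=0$ and $z_l=g_{\iota_l}(z_{l-1})$. By Lemma \ref{Lam} it suffices to prove $\EE\|A_{w,I}(\zeta)\|^2\lesssim1$. In Steps 1 and 2 we condition on the first $l-1$ letters and write $\zeta$ for the real number $z_{l-1}$. Then $z_l=z_\pm$ with probabilities proportional to $\kappa(z_\pm)h(z_\pm)$, where $h=P_s^{n-l}1$.

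\emph{Step 1: the transition probabilities.} Let $\mathcal K$ be the closed convex cone in $C[0,M]$ generated by the functions $1/(z+a)$, $a>0$. It contains $1$, and its members are nonincreasing. By \eqref{pf}, $P$ maps $1/(z+a)$ into $\mathcal K$, and also maps $1/(\omega-z)$ into $\mathcal K$ for $\omega>M$. Now
\begin{gather*}
D(z)^{-s}=C_s\int_{M^2/4}^\infty\frac{(\omega-M^2/4)^{-s/2}}{\omega-z}\,d\omega,\qquad C_s>0,\\
\frac1{(\omega-z)(z+a)}=\frac1{\omega+a}\Bigl(\frac1{\omega-z}+\frac1{z+a}\Bigr).
\end{gather*}
So $f\mapsto P(D^{-s}f)$ preserves $\mathcal K$. Consequently either $h=1$ or $D^sh\in\mathcal K$. In both cases \eqref{tilt} gives
\[
\frac{h(z_+)}{h(z_-)}\le\frac{3N-z_-}{3N-z_+}.
\]
The conditional law of $z_l$ is therefore a convex combination of the point mass at $z_-$ and the law
\[
\EE^*f=P\Bigl[\frac f{3N-z}\Bigr](\zeta)\Big/P\Bigl[\frac1{3N-z}\Bigr](\zeta).
\]

\emph{Step 2: three inequalities.} Put
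\[
c_0=\frac{3N-2}{2N},\quad c_1=\frac{N^2-N+1}{N-2},\quad c_2=\frac{2N-1}{N-2},\quad c_3=\begin{cases}4,&N=3,\\N^2,&N\ge4.\end{cases}
\]
Since $c_0(c_1+c_2)=\frac{(3N-2)(N+1)}{2(N-2)}$, we have
\begin{equation}\label{budget}
c_0(c_1+c_2)+c_3\le2N^2 .
\end{equation}
We claim that the conditional expectation satisfies, for real $x,y$ and $t=x-y$,
\begin{gather}
\EE\,\epsilon^2\le c_0v(\zeta),\qquad\EE[v\epsilon^2]\le v(\zeta),\label{i1}\\
2N^2\,\EE[v\,(x+\epsilon t)^2]\le c_1x^2+c_2y^2+c_3v(\zeta)t^2.\label{i2}
\end{gather}
By Step 1 it is enough to check this for the two extreme laws.

For the point mass let $a=N-z_-$ and $b=2-z_->0$. Then $\epsilon=1/a$, $v(z_-)=1/(N+a)$ and $v(\zeta)=1/(ab)$, so \eqref{i1} follows from $a\ge b$. By the Cauchy--Schwarz inequality, \eqref{i2} follows from
\[
\frac{2N^2}{c_1}+\frac{2N^2b}{c_3a}\le N+a=2N-2+b .
\]
For $N\ge4$ this holds because $2N^2/c_1\le2N-2$ and $a\ge2$. For $N=3$ it reads $a+\frac9{2a}\ge\frac{57}{14}$, and the left side is at least $\sqrt{18}>\frac{57}{14}$.

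For $\EE^*$, formula \eqref{pf} with $\omega=3N$ gives $\EE^*\epsilon^2=c_0v(\zeta)$. Let $u=1/(\zeta+2N(N-2))$. Use \eqref{pf} with $\omega=2N$ and $\omega=3N$, together with the identity $2N(N-1)uv(\zeta)=u+v(\zeta)$. The result is
\begin{equation}\label{star}
2N^2\,\EE^*[v\,(x+\epsilon t)^2]=-Nx^2+(3N-2)v(\zeta)t^2+2(2N-1)u\,\bigl((N-1)x+y\bigr)^2 .
\end{equation}
Taking $x=0$ and using $u\le v(\zeta)$ and $7N-4\le2N^2$, we get the second part of \eqref{i1}. If $N\ge4$, then \eqref{i2} follows from \eqref{star} and the bounds
\[
u\le\frac1{2N(N-2)},\qquad((N-1)x+y)^2\le N((N-1)x^2+y^2),\qquad3N-2\le N^2.
\]
If $N=3$, then \eqref{i2} is the assertion that
\[
10x^2+5y^2-\frac{10(2x+y)^2}{6+\zeta}-\frac{3(x-y)^2}{6-\zeta}\ge0\qquad(0\le\zeta\le5).
\]
The left side is concave in $\zeta$. It equals $\frac{17}6(x-y)^2$ at $\zeta=0$ and $\frac1{11}(37x^2+26xy+12y^2)$ at $\zeta=5$, and both are nonnegative. This proves the claim, which extends to complex $x,y$ by taking real and imaginary parts.

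\emph{Step 3: iteration.} For a random vector $\xi\in\mathbb C^N$ depending on the first $l$ letters, define a norm by
\[
\|\xi\|_l^2=\max_{i,i'}\ \max\bigl\{\EE|\xi_i|^2,\ \EE[c_0v(z_l)|\xi_i-\xi_{i'}|^2]\bigr\}.
\]
It is comparable to $(\EE|\xi|^2)^{1/2}$, uniformly in $l$. Let $\xi$ depend on the first $l-1$ letters, and let $\xi'=A_i(\epsilon)\xi$ with $\epsilon=\epsilon(z_l)$ and $i=w_l$. The index $i$ is not random. The coordinates of $\xi'$ are $\xi_i$ and the $\epsilon(\xi_k-\xi_i)$. Their differences are the $\epsilon(\xi_k-\xi_{k'})$ and the $\xi_i+\epsilon(\xi_i-\xi_k)$, where $k,k'\ne i$. So \eqref{budget}--\eqref{i2} give $\|\xi'\|_l\le\|\xi\|_{l-1}$.

Finally, let $\zeta\in U$ be the point in the statement. Since $|\zeta_l-z_l|\lesssim2^{-l}$,
\[
\|A_{w_l}(\epsilon(\zeta_l))\xi\|_l\le(1+C2^{-l})\|\xi\|_{l-1}.
\]
The product of these factors converges, and the lemma follows.
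\end{proof}

We now expand $m$ in a series of Haar type adapted to the spectrum. For admissible $I$ put
\begin{gather*}
c_{j,I,S}=m(M^j\lambda_I(\max S))-m(M^j\lambda_I(0)),\\
m_{j,n}=\sum_{\substack{|I|=n\\ I\text{ admissible}}}\ \sum_Sc_{j,I,S}\,\mathbf 1_{M^j\lambda_I(S)} .
\end{gather*}

\begin{lem}\label{haar}
If $\|m\|_s\le1$, then $|c_{j,I,S}|\lesssim\ell_I^s$. On $\spec(-\Delta)$ we have $m=\sum_{j,n}m_{j,n}$ and $\sum_{j,n}|m_{j,n}|\lesssim1$.
\end{lem}

\begin{proof}
For $n\ge1$ the interval $g_I[0,M]$ has length $\sim\ell_I$ and lies in $[N,M]$, where $\log\psi$ is Lipschitz. This gives the first claim, which is trivial for $n=0$.

Let $\lambda>0$ be in the spectrum, and put $y_j=Z(M^{-j}\lambda)$, so that $y_{j-1}=\Phi(y_j)$. For large $j$, \eqref{res} shows that $y_j$ is a small positive element of $\spec H_j$, and $\lambda=M^j\psi(y_j)$. As $j$ decreases, $y_j$ stays in $\Sigma$ unless it reaches $N$. After reaching $N$ or $M$ it never returns to $[N,M]$. From any other nonzero point of $\Sigma$ it does reach $[N,M]$ at a later step.

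Let $j_0>j_1>\cdots$ be the indices with $y_j\in[N,M]$. In the compact case they are positive, by Lemma \ref{spec}. For each $i$ there is exactly one admissible $I_i$ and one $S_i$ with $\lambda\in M^{j_i}\lambda_{I_i}(S_i)$. The word $I_i$ records the branches followed by the orbit and has length $j_0-j_i$. No other set $M^j\lambda_I(S)$ contains $\lambda$.

The word $I_{i+1}$ is $I_i$ with a prefix $-\cdots-+$, which maps $0$ to $M$. Hence $M^{j_{i+1}}\lambda_{I_{i+1}}(0)=M^{j_i}\lambda_{I_i}(M)$, and $S_i=J$ unless $i$ is the last index. Also $\lambda_{I_0}(0)=0$. The partial sums therefore telescope to $m(M^{j_i}\lambda_{I_i}(\max S_i))$. If the sequence of indices terminates, its last $y_{j_i}$ is $N$ or $M$, and this value is $m(\lambda)$. Otherwise the values converge to $m(\lambda)$. Absolute convergence follows from $\ell_I\le2^{-|I|}$.
\end{proof}

Let $K_{j,n}$ be the kernel of $m_{j,n}(-\Delta)$, where $\|m\|_s\le1$. Proposition \ref{proj}, the Cauchy--Schwarz inequality and Lemma \ref{key} give
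\begin{equation}\label{Kjn}
|K_{j,n}(x,y)|+M^{-j-n}|\Delta_2K_{j,n}(x,y)|\lesssim N^j(N\Lambda(s))^ne^{-cr^{-j}R(x,y)} .
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{B}]
Let $s>s_N$. By Lemma \ref{Lam}, $N\Lambda(s)=r^\theta$ with $0<\theta<1$. Summing \eqref{Kjn} over $j$, we find that $K_n=\sum_jK_{j,n}$ satisfies \eqref{crit} with $a_n=Cr^{n\theta}$ and $b_n=r^{-n(d+1)}a_n$. Thus $K=\sum K_n$ is standard, and \eqref{eta} gives $\eta(t)\lesssim t^\theta$. By Lemma \ref{haar}, $\sum m_{j,n}(-\Delta)$ converges strongly to $m(-\Delta)$. Dominated convergence shows that $K$ is its kernel off the diagonal.
\end{proof}

For the lower bounds, here and in the next section, fix $j=3$ and let $k=j+n$ with $n\ge1$. For admissible $I$ of length $n$ write $\Pi_I=\Pi_{j,I,\{N\}}$, and evaluate $\zeta_l$, $\lambda_I$, $\lambda_I'$ and $\tau_I=\tau(\lambda_I)$ at $\zeta=N$.

\begin{lem}\label{interp}
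If $|c_I|\le\ell_I^s$ for the admissible $I$ of length $n$, then $\sum c_I\Pi_I=m(-\Delta)$ for some $m$ supported in $M^k\psi([N,M])$ with $\|m\|_s\lesssim1$.
\end{lem}

\begin{proof}
The intervals $M^j\lambda_I([N-\delta,N+\delta])$ are disjoint. Each meets the spectrum only at $M^j\lambda_I(N)$, whose logarithmic distance to the endpoints is $\sim\ell_I$. Put a tent function of height $c_I$ on each interval.
\end{proof}

Let $\varphi$ run over a real orthonormal basis of $\ker(H_j-N)$, and let $u_\varphi=\sum\varphi(p)e_p$. Taking the residue in \eqref{contour} gives
\[
\Pi_I(x,y)=N^j\frac{\lambda_I'}{\tau_I}\sum_\varphi u_\varphi(x)u_\varphi(y).
\]
For each junction point $p\in V_j$ choose a $j$-cell $C_p\ni p$, and let $\nabla_p\varphi$ be the value of $\nabla^N\varphi$ at $p$ in that cell.

\begin{lem}\label{pair}
There are distinct junction points $p,q\in V_j$, and choices of $C_p,C_q$, with $\sum_\varphi\nabla_p\varphi\,\nabla_q\varphi\ne0$.
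\end{lem}

\begin{proof}
A $0$-cell has $(N^3-N)/2>N^2$ non-boundary vertices in $V_2$. So some nonzero function supported on them has sum zero on every $2$-cell. It is an eigenfunction of $H_2$ with eigenvalue $2N=\Phi(N)$, and by \eqref{step} it extends to an element of $\ker(H_3-N)$. Choose a $2$-cell, and label its corners so that $u_1\ne u_2$ for this function. By \eqref{step}, at the midpoints of three of its edges the functionals $\nabla_p$ on $\ker(H_3-N)$ can be taken to be $\frac N4(u_2-u_1)$, $\frac N4(u_3-u_2)$ and $\frac N4(u_1-u_3)$. They sum to zero and the first is nonzero, so they are not pairwise orthogonal.
\end{proof}

Since $\Pi_I$ is a nonzero projection, $\lambda_I'\tau_I>0$. Let $C\subset C_p$ and $C'$ be the two $k$-cells at $p$, and put $f_p=N^k(\mathbf 1_C-\mathbf 1_{C'})$. On either cell, $M^k\psi(\zeta_n)\int u_\varphi\,d\mu$ is minus the sum of the normal derivatives of $u_\varphi$. We have the identity
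\[
\sum_l\nabla_l^zu=\frac z2\nabla_i^zu-\frac z2\Bigl(N-\frac z2\Bigr)u_i.
\]
At $p$ the values of $u_\varphi$ in the two cells agree, and its normal derivatives are $\pm r^{-j}\tau_I\nabla_p\varphi$. Therefore
\begin{equation}\label{test}
\int u_\varphi f_p\,d\mu=-r^n\tau_I\frac{\zeta_n}{\psi(\zeta_n)}\nabla_p\varphi .
\end{equation}

\begin{proof}[Proof of necessity and optimality in Theorem \ref{B}]
Let $0<s\le1$ and define $\theta\in\mathbb R$ by $N\Lambda(s)=r^\theta$. Take $p,q$ from Lemma \ref{pair}, and put $T_k(m)=\langle m(-\Delta)f_p,f_q\rangle$. By \eqref{test} and \eqref{weight}, the numbers $\langle\Pi_If_p,f_q\rangle$ all have the same sign and have modulus $\sim N^n\kappa_I$. Let $m_k$ be given by Lemma \ref{interp} with $c_I=\ell_I^s$. Lemma \ref{Lam} gives $|T_k(m_k)|\sim r^{k\theta}$.

The $m_k$ have disjoint supports, so $m=\sum\pm m_k$ belongs to $\Cs$ for any signs. For independent random signs, $|T_k(m)|\ge|T_k(m_k)|$ with probability at least $\frac12$. Hence for some choice of signs this holds for infinitely many $k$.

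Suppose that $m(-\Delta)$ has a kernel satisfying \eqref{reg}. The function $f_p$ has mean zero, has $L^1$ norm $2$, and is supported within distance $\lesssim r^k$ of $p$. The same is true of $f_q$ at $q\ne p$. So $|T_k(m)|\lesssim\eta(Cr^k)$ for large $k$, and
\[
\limsup_{t\to0}t^{-\theta}\eta(t)>0.
\]
For $s>s_N$ this is the asserted optimality. For $s\le s_N$ we have $\theta\le0$, so $\eta$ does not satisfy the Dini condition.
\end{proof}

\section{Bounds on $L^p$}\label{s:Lp}

\begin{lem}\label{horm}
Suppose that for some $\varrho<1$, and all $j$, $n$ and $x$,
\begin{equation}\label{L1}
\int\bigl(|K_{j,n}|+M^{-j-n}|\Delta_2K_{j,n}|\bigr)(x,y)\,(1+r^{-j}R(x,y))\,d\mu(y)\lesssim\varrho^n .
\end{equation}
Then $m(-\Delta)$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<\infty$.
\end{lem}

\begin{proof}
The kernels in \eqref{L1} are symmetric. Let $\rho=R(y,\bar y)$. We claim that
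\[
\int_{R(x,y)\ge2\rho}|K_{j,n}(x,y)-K_{j,n}(x,\bar y)|\,d\mu(x)\lesssim\varrho^n\min\Bigl(\frac{r^j}\rho,\ 1,\ \frac\rho{r^{j+n}}\Bigr).
\]
The first two bounds are immediate. For the third, let $|f|\le1$. Then $u=m_{j,n}(-\Delta)f$ satisfies $|u|\lesssim\varrho^n$ and $|\Delta u|\lesssim M^{j+n}\varrho^n$. Apply Lemma \ref{lip} with radius $r^{j+n}$ and take the supremum over $f$.

The sum of these bounds over $j$ and $n$ is $\lesssim\sum(1+n)\varrho^n$. So the finite partial sums of $\sum m_{j,n}(-\Delta)$ satisfy H\"ormander's integral condition uniformly, and they are uniformly bounded on $L^2$. By the Calder\'on-Zygmund theorem \cite[Section I.5, Theorem 3]{St} and duality, they satisfy the asserted bounds uniformly. So does their strong limit.
\end{proof}

For $\xi\in\mathbb C^N$ put $|\xi|_1=\sum|\xi_i|$ and $[\xi]=\frac1N\sum_{i\ne l}|\xi_i-\xi_l|$, the sum being over ordered pairs. Directly from the definition of $A_i=A_i(\epsilon)$,
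\begin{equation}\label{norms}
\begin{aligned}
\sum_i|A_i\xi|_1&=|\xi|_1+N|\epsilon|\,[\xi],\\
\sum_i[A_i\xi]&=(N-2)|\epsilon|\,[\xi]+\frac2N\sum_{i\ne l}|\xi_i+\epsilon(\xi_i-\xi_l)| .
\end{aligned}
\end{equation}
The last term differs from $(2-\frac2N)|\xi|_1$ by at most $2|\epsilon|[\xi]$. Pairing $(i,l)$ with $(l,i)$ shows that it is also at least $|1+2\epsilon|[\xi]$. The matrix $Q=\left(\begin{smallmatrix}1&2\\2&2\end{smallmatrix}\right)$ has largest eigenvalue $\rho_*=\frac{3+\sqrt{17}}2$.

\begin{proof}[Proof of Theorem \ref{C}]
Weak type $(1,1)$ implies the $L^p$ bounds, by interpolation and duality. So we prove the upper bounds for weak type and the lower bounds for $L^p$.

\emph{The bound $s_N/2$.} Let $s_N/2<s\le\frac12$. The integral $\int|K_{j,n}(x,y)|^2d\mu(y)$ is the value at $(x,x)$ of the kernel of $|m_{j,n}|^2(-\Delta)$. This multiplier has coefficients $\lesssim\ell_I^{2s}$. By the proof of \eqref{Kjn}, the integral is $\lesssim N^j(N\Lambda(2s))^n$, and the same holds for $M^{-j-n}\Delta_2K_{j,n}$. Use this and the Cauchy--Schwarz inequality where $R(x,y)\le tr^j$, and \eqref{Kjn} elsewhere. For $t\ge1$ the left side of \eqref{L1} is
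\[
\lesssim t^{1+d/2}(N\Lambda(2s))^{n/2}+N^ne^{-ct/2}.
\]
Since $N\Lambda(2s)<1$, we obtain \eqref{L1} by taking $t$ to be a large multiple of $n+1$.

\emph{The upper bound for large $N$.} By \eqref{projest} and the bound $\ell_I\le(N-1)^{-n}$, the left side of \eqref{L1} is
\begin{equation}\label{big}
\lesssim(N-1)^{-ns}\sup_{\zeta\in U}\ \sum_{|I|=n}\kappa_I\Bigl(\max_w\|A_{w,I}(\zeta)\|\Bigr)\sum_w\|A_{w,I}(\zeta)\| .
\end{equation}
For $\zeta\in U$ the point $z_-=\zeta/(M-z_-)$ is within $O(1/N)$ of $[0,1]$, and $N-z_+=z_--2$. So both $\epsilon(z_\pm)$ are within $O(1/N)$ of $[-1,0]$, and
\begin{equation}\label{avg}
\sum_\pm|\kappa(z_\pm)|=1+O(1/N),\qquad N\sum_\pm|\kappa(z_\pm)\epsilon(z_\pm)|=2+O(1/N).
\end{equation}
For $\epsilon\in[-1,0]$ the matrix $A_i(\epsilon)$ does not increase the norm $\max_{k,l}\max\{|\xi_k|,|\xi_k-\xi_l|\}$, because $\xi_i+\epsilon(\xi_i-\xi_l)$ is a convex combination of $\xi_i$ and $\xi_l$. Hence the maximum in \eqref{big} is $\lesssim(1+O(1/N))^n$. By \eqref{norms} and \eqref{avg}, with $\xi'=A_i(\epsilon(z_\pm))\xi$, we have componentwise
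\[
\sum_\pm|\kappa(z_\pm)|\sum_i\binom{|\xi'|_1}{[\xi']}\le(1+O(1/N))\,Q\binom{|\xi|_1}{[\xi]} .
\]
Iterating, we find that \eqref{big} is $\lesssim\bigl((1+O(1/N))\rho_*(N-1)^{-s}\bigr)^n$. So \eqref{L1} holds once $s\log(N-1)>\log\rho_*+O(1/N)$.

\emph{The lower bounds.} Suppose that every $m\in\Cs$ gives a bounded operator on $L^p$. By the closed graph theorem its norm is $\lesssim\|m\|_s$. Take $j=3$, $k=j+n$, and the junction point $q$ of Lemma \ref{pair}. By \eqref{test} and \eqref{weight}, the vector of normal derivatives of $\Pi_If_q$ on $C_q$ is $-B_I\xi$, where
\[
B_I\sim M^n\kappa_I,\qquad\xi=\sum_\varphi(\nabla_q\varphi)\,\nabla^N(\varphi|_{\partial C_q}).
\]
The vector $\xi$ does not depend on $I$ or $n$. It is nonzero, since its entry at $q$ is $\sum(\nabla_q\varphi)^2$. Put
\[
c_I=B_I^{-1}M^{-ns}\prod_{l=1}^{n-1}(N-\zeta_l),\qquad u=\sum_Ic_I\Pi_If_q ,
\]
the sum being over admissible words of length $n$. Since $|M-2\zeta_l|\le M$, we have $|c_I|\lesssim M^{-ns}\le\ell_I^s$. Lemma \ref{interp} applies both to $u$ and to $M^{-k}\Delta u$, so
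\begin{equation}\label{up}
\|u\|_p+M^{-k}\|\Delta u\|_p\lesssim\|f_q\|_p\sim N^{k(1-1/p)} .
\end{equation}
For every $\zeta$ we have the identity
\[
\sum_\pm(N-z_\pm)A_i(\epsilon(z_\pm))=(N-2)\tilde A_i,\qquad\tilde A_i=A_i\Bigl(\frac2{N-2}\Bigr).
\]
The first $n-1$ letters of $I$ are unrestricted. So on the $(k-1)$-cell in $C_q$ with address $w$, the normal derivatives of $u$ are
\[
-M^{-ns}(N-2)^{n-1}\tilde A_{w_{n-1}}\cdots\tilde A_{w_1}\xi .
\]
On any cell $C$, Lemma \ref{bump} gives $\partial u(y)=\int_C(\chi_y\Delta u-u\Delta\chi_y)\,d\mu$ for $y\in\partial C$. Sum over the $(k-1)$-cells in $C_q$ and use \eqref{up} to obtain
\[
M^{-ns}(N-2)^n\sum_w|\tilde A_{w_{n-1}}\cdots\tilde A_{w_1}\xi|_1\lesssim M^nN^{n(1-1/p)} .
\]
By \eqref{norms} and the remarks following it, with $\epsilon=2/(N-2)$, the sum over $w$ grows at an exponential rate at least $1+N\epsilon=\frac{3N-2}{N-2}$. (If $[\xi]=0$, start after one step.) For large $N$ the same formulas show that the rate is at least $(1-O(1/N))\rho_*$. Letting $n\to\infty$ and then $p\to1$, we conclude that
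\[
M^s\ge\frac{3N-2}{N+2}\qquad\text{and}\qquad M^s\ge(1-O(1/N))\rho_* .\qedhere
\]
\end{proof}

The functions $\lambda^{i\alpha}$ and $(1+\lambda)^{i\alpha}$ have $\|\cdot\|_s\lesssim(1+|\alpha|)^s$, so the proof has the following consequence.

\begin{cor}
For $s>s_N/2$, the weak $(1,1)$ norms of $(-\Delta)^{i\alpha}$ and $(I-\Delta)^{i\alpha}$ are at most $C(1+|\alpha|)^s$, with $C$ independent of $\alpha$.
\end{cor}

On the real line the corresponding norm of $(-\Delta)^{i\alpha}$ grows like $|\alpha|^{1/2}$ \cite{SW}, which is faster.

\section{Purely imaginary Riesz and Bessel potentials}\label{s:imag}

We return to a general $X$ as in Theorem \ref{A}, and fix $\alpha\in\mathbb R\setminus\{0\}$. The spectral theorem provides real measures $\nu_{x,y}$ on $[0,\infty)$ with $h_t(x,y)=\int e^{-t\lambda}d\nu_{x,y}$. They satisfy $\nu_{x,x}\ge0$ and $|\nu_{x,y}|(E)^2\le\nu_{x,x}(E)\nu_{y,y}(E)$. By \eqref{heat}, $\nu_{x,x}[0,\lambda]\lesssim(1+\lambda)^\beta$.

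Off the diagonal, $(I-\Delta)^{i\alpha}$ has the continuous kernel
\[
K(x,y)=\frac1{\Gamma(-i\alpha)}\int_0^\infty h_t(x,y)e^{-t}t^{-i\alpha-1}dt .
\]
This follows by letting $a\downarrow0$ in the usual formula for $(I-\Delta)^{i\alpha-a}$; compare \cite[Section 5]{IR}. By \eqref{heat}, the integral of the absolute value is $\lesssim\max(1,R(x,y)^{-d})$. Since $\beta<1$ and $|\lambda^{i\alpha}-(1+\lambda)^{i\alpha}|\lesssim(1+\lambda)^{-1}$, the kernel of $(-\Delta)^{i\alpha}$ differs from $K$ by a bounded continuous function.

\begin{thm}\label{sing}
There are $c,\rho_0>0$ and $B>1$ such that the kernel of either operator satisfies
\[
\int_{\rho\le R(x,y)\le B\rho}|K(x,y)|\,d\mu(y)\ge c\qquad(x\in X,\ 0<\rho\le\rho_0).
\]
\end{thm}

The proof shows that a failure would produce a limiting spectral measure carried by a geometric progression. The following lemma, in the spirit of the high-indices theorem of Hardy and Littlewood, rules this out.

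\begin{lem}\label{lac}
Let $\lambda_k=\lambda_0a^k$, $k\in\mathbb Z$, with $\lambda_0>0$ and $a>1$, and let $|b_k|\lesssim\lambda_k^\beta$. If $H(t)=\sum b_ke^{-t\lambda_k}$ satisfies $|H(t)|\lesssim t^{-\beta}e^{-ct^{-\gamma}}$ for all $t>0$, then $H=0$.
\end{lem}

\begin{proof}
The Laplace transform of $H$ is $G(z)=\sum b_k/(z+\lambda_k)$. It decays faster than any power as $z\to+\infty$. The entire function $W(z)=\prod_{k\ge0}(1+z/\lambda_k)$ satisfies $\log W(|z|)\lesssim\log^2(2+|z|)$, and the bound on $H$ gives more precisely $|G(z)|\lesssim\exp(-c'z^{\gamma/(1+\gamma)})$ for $z\ge1$. The product $GW$ is holomorphic for $|z|>\lambda_{-1}$, and $|GW|\lesssim W(|z|)$ for $|z|\ge\lambda_0$.

For each $l\ge0$ write $z^lGW=E_l(z)+O(1/z)$ with $E_l$ entire. Then $E_l$ has order zero and tends to $0$ along the positive axis. By the Phragm\'en--Lindel\"of principle, an entire function of order less than $\frac12$ that is bounded on a ray is constant. So $E_l=0$ for all $l$, and every Laurent coefficient of $GW$ vanishes. Thus $G=0$.
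\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
A bounded kernel contributes $\lesssim\rho^d$, so it suffices to treat $(I-\Delta)^{i\alpha}$. If the theorem fails, there are $x_n\in X$ and $\rho_n\le1/n$ with
\begin{equation}\label{fail}
\int_{\rho_n/n\le R(x_n,y)\le n\rho_n}|K(x_n,y)|\,d\mu(y)\le1/n .
\end{equation}
Since $X$ is connected, for large $n$ there is $y_n$ with $R(x_n,y_n)=\rho_n$. Put $t_n=\rho_n^{d+1}$. Let $\nu_n$ and $\nu_n'$ be the images of $\rho_n^d\nu_{x_n,x_n}$ and $\rho_n^d\nu_{x_n,y_n}$ under $\lambda\mapsto t_n\lambda$. Their total variations on $[0,\lambda]$ are $\lesssim(t_n+\lambda)^\beta$.

Along a subsequence they converge vaguely to measures $\nu$ and $\nu'$, whose variations on $[0,\lambda]$ are $\lesssim\lambda^\beta$. Their Laplace transforms $\hat\nu_n$ and $\hat\nu_n'$ converge too. By the Cauchy--Schwarz inequality for the $\nu_{x,y}$, the support of $\nu'$ lies in that of $\nu$. By \eqref{heat}, $\hat\nu(t)\sim t^{-\beta}$ and $|\hat\nu'(t)|\lesssim t^{-\beta}e^{-ct^{-\gamma}}$, while $\hat\nu'(t)>0$ for large $t$.

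Fix $t>0$. Put $a_n=\hat\nu_n(t)/\hat\nu_n(1)$ and
\[
f_n(y)=\rho_n^d\bigl(h_{tt_n}(x_n,y)-a_nh_{t_n}(x_n,y)\bigr).
\]
Then $f_n(x_n)=0$. With constants depending on $t$, we have $\|f_n\|_\infty\lesssim1$, $\|f_n\|_1\lesssim\rho_n^d$ and $\E(f_n)\lesssim\rho_n^{-1}$. In particular $|f_n(y)|\lesssim(R(x_n,y)/\rho_n)^{1/2}$. Split $X$ into the annulus of \eqref{fail}, the ball inside it, and the exterior. This gives
\[
\int|K(x_n,y)f_n(y)|\,d\mu(y)\lesssim n^{-1}+n^{-1/2}+n^{-d}\longrightarrow0 .
\]
On the other hand,
\[
\int_0^\infty(e^{-u\lambda}-1)e^{-u}u^{-i\alpha-1}du=\Gamma(-i\alpha)\bigl((1+\lambda)^{i\alpha}-1\bigr).
\]
Fubini's theorem and $f_n(x_n)=0$ therefore give
\[
\int K(x_n,y)f_n(y)\,d\mu(y)=t_n^{-i\alpha}\int(t_n+\lambda)^{i\alpha}\bigl(e^{-t\lambda}-a_ne^{-\lambda}\bigr)\,d\nu_n(\lambda).
\]
In the limit, $\int\lambda^{i\alpha}e^{-t\lambda}d\nu=b\,\hat\nu(t)$ for all $t>0$, where $b=\int\lambda^{i\alpha}e^{-\lambda}d\nu/\hat\nu(1)$. By uniqueness of the Laplace transform, $\lambda^{i\alpha}=b$ almost everywhere for $\nu$. So $\nu$, and with it $\nu'$, is carried by a geometric progression of ratio $e^{2\pi/|\alpha|}$. Lemma \ref{lac} gives $\hat\nu'=0$, which is a contradiction.
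\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The annulus in Theorem \ref{sing} has measure $\lesssim\rho^d$, so it contains a point where $|K(x,y)|\gtrsim\rho^{-d}$. This proves the first assertion. Now let $f$ be the conjugate of the sign of $K(x,\cdot)$ on $\{\rho\le R(x,\cdot)\le\rho_0\}$, and zero elsewhere. The image of $f$ is continuous near $x$, and for small $\rho$ its value at $x$ is $\gtrsim\log(\rho_0/\rho)$. Hence the operator is unbounded on $L^\infty$ and, by duality, on $L^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DRS} J.~L. DeGrado, L.~G. Rogers and R.~S. Strichartz, \emph{Gradients of Laplacian eigenfunctions on the Sierpinski gasket}, Proc. Amer. Math. Soc. \textbf{137} (2009), 531--540.

\bibitem{DOS} X.~T. Duong, E.~M. Ouhabaz and A.~Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

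\bibitem{FS} M.~Fukushima and T.~Shima, \emph{On a spectral analysis for the Sierpi\'nski gasket}, Potential Anal. \textbf{1} (1992), 1--35.

\bibitem{HK} B.~M. Hambly and T.~Kumagai, \emph{Transition density estimates for diffusion processes on post critically finite self-similar fractals}, Proc. London Math. Soc. (3) \textbf{78} (1999), 431--458.

\bibitem{IPRRS} M.~Ionescu, E.~P.~J. Pearse, L.~G. Rogers, H.-J. Ruan and R.~S. Strichartz, \emph{The resolvent kernel for PCF self-similar fractals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4451--4479.

\bibitem{IR} M.~Ionescu and L.~G. Rogers, \emph{Complex powers of the Laplacian on affine nested fractals as Calder\'on-Zygmund operators}, arXiv:1002.2011.

\bibitem{IRS} M.~Ionescu, L.~G. Rogers and R.~S. Strichartz, \emph{Pseudo-differential operators on fractals and other metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013), 1159--1190.

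\bibitem{Ki} J.~Kigami, \emph{Analysis on fractals}, Cambridge Tracts in Mathematics, vol.~143, Cambridge University Press, 2001.

\bibitem{Ki12} J.~Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1015.

\bibitem{MMN} A.~Martini, D.~M\"uller and S.~Nicolussi Golo, \emph{Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type}, J. Eur. Math. Soc. \textbf{25} (2023), 785--843.

\bibitem{Q} J.-F. Quint, \emph{Harmonic analysis on the Pascal graph}, J. Funct. Anal. \textbf{256} (2009), 3409--3460.

\bibitem{Sh} T.~Shima, \emph{On eigenvalue problems for the random walks on the Sierpinski pre-gaskets}, Japan J. Indust. Appl. Math. \textbf{8} (1991), 127--141.

\bibitem{Si} A.~Sikora, \emph{Multivariable spectral multipliers and analysis of quasielliptic operators on fractals}, Indiana Univ. Math. J. \textbf{58} (2009), 317--334.

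\bibitem{SW} A.~Sikora and J.~Wright, \emph{Imaginary powers of Laplace operators}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1745--1754.

\bibitem{St} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Str98} R.~S. Strichartz, \emph{Fractals in the large}, Canad. J. Math. \textbf{50} (1998), 638--657.

\bibitem{Str05} R.~S. Strichartz, \emph{Laplacians on fractals with spectral gaps have nicer Fourier series}, Math. Res. Lett. \textbf{12} (2005), 269--274.

\bibitem{Te} A.~Teplyaev, \emph{Spectral analysis on infinite Sierpi\'nski gaskets}, J. Funct. Anal. \textbf{159} (1998), 537--567.

\end{thebibliography}

\end{document}
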